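# Tentacle spectra of non-Hermitian chains with many long-range impurity couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-range impurity bond draws spectral tentacles out of the Hatano-Nelson band. We treat many such bonds on an open single-band chain with arbitrary finite-range hopping, and allow their number and ranges to grow with the length $L$. For generic parameters, the spectral potential equals the value of an explicit assignment problem, up to a bounded error per bond. For the Hatano-Nelson chain this is a shortest-path problem: the distance between the two ends counts the eigenvalues that stay on the non-Bloch segment, and the others move to the Bloch ellipse. For finitely many macroscopic bonds in generic position, we obtain the full limiting spectrum for all nonzero couplings, together with eigenstate profiles. Two overlapping bonds can produce a curve that is neither Bloch nor non-Bloch and is independent of the coupling strengths.

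## I. Introduction

Nonreciprocal hopping makes the spectrum of a lattice depend on how the lattice is closed. In the Hatano-Nelson (HN) model [1], periodic boundary conditions (PBC) give an ellipse. Open boundary conditions (OBC) give a real segment, with eigenstates piled up at one end. For clean chains this skin effect is described by non-Bloch band theory [2] and by the theory of banded Toeplitz matrices [3].

A long-range bond closes only part of the chain. Zhao and Hu [4] solved the HN chain with one bond whose endpoints stay fixed as $L\to\infty$. They found tentacles of bound states, with number and localization length set by the range. One perturbed entry at a fixed position had also been studied for general banded Toeplitz matrices [5]. Guo *et al.* [6] treated a finite-range chain with one bond attached to its end, and several bonds when the hopping is one-way. Graphs built from long one-way channels were analyzed by Davies and Incani [7].

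Two recent works are also close. Koekenbier and Schulz-Baldes [8] found the limiting spectra of block Toeplitz matrices with corner perturbations. Xu *et al.* [9] derived spectral conditions for rings of domains and checked the associated spectral potential numerically. These results do not cover overlapping bulk bonds on a chain with two-way hopping, or a growing number of bonds. What spectrum does such a network have?

In this paper we answer this question with one formula, Eq. (4). Its error is $O(m)$ for $m$ bonds, uniformly in the length, the positions and the strengths. It therefore gives the density of states for any subextensive number of bonds. It also shows that the effects of different bonds do not add.

Section II introduces the model and the main result. Section III derives the spectra, and Sec. IV the eigenstates. Section V is a summary. The appendices contain the determinant estimates and the proof of the main result.

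## II. The finite-range chain with long-range impurities

On the open chain of sites $1,\dots,L$, consider

$$
H=H_0+\sum_{a=1}^m g_a\,c^\dagger_{p_a}c_{q_a},\qquad H_0=\sum_{w=-r}^{s}t_w\sum_n c_n^\dagger c_{n+w}, \tag{1}
$$

viewed as an $L\times L$ matrix. Here $g_a\neq0$, $r,s\ge1$ and $t_{-r}t_s\ne0$. We assume that the $w$ with $t_w\neq0$ have greatest common divisor one, so that $H_0$ does not split into sublattices. The HN chain has $t_{-1}=1$, $t_0=0$ and $t_1=\alpha^2$, with $0<\alpha<1$.

Let $h(z)=\sum_w t_wz^w$ and $d=r+s$. Order the roots of $h(z)=E$ by $|z_1|\le\dots\le|z_d|$, and put $\mu_j=\ln|z_j|$. Define

$$
\phi_w(E)=\ln|t_s|+\sum_{j>r+w}\mu_j(E),\qquad -r\le w\le s, \tag{2}
$$

and $\phi_w=-\infty$ for other $w$. Define also

$$
\Gamma_w=\{E:\mu_{r+w}=\mu_{r+w+1}\},\qquad \Gamma=\bigcup_w\Gamma_w, \tag{3}
$$

with $\Gamma_{-r}=\Gamma_s=\varnothing$. Without impurities, the limiting OBC spectrum is $\Gamma_0$ and the density of states is $\nabla^2\phi_0/2\pi$ [3]. The other curves and potentials appear in the work of Duits and Kuijlaars [10].

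Take a set $S$ of bonds with distinct $p_a$ and distinct $q_a$. Delete these rows $p_a$ and columns $q_a$. List the remaining rows as $i_1<i_2<\cdots$ and the remaining columns as $j_1<j_2<\cdots$. Our central quantity is

$$
F(E)=\max_S\Big[\sum_{a\in S}\ln|g_a|+\sum_k\phi_{j_k-i_k}(E)\Big]. \tag{4}
$$

Since $\phi_w$ is concave in $w$, the ordered pairing of rows with columns is the best one. Thus $F=\max_\pi\sum_iW_{i\pi(i)}$ over permutations $\pi$, where $W_{ij}$ is the largest of $\phi_{j-i}$ and the numbers $\ln|g_a|$ with $(p_a,q_a)=(i,j)$. This is an assignment problem, which can be solved in polynomial time.

**Theorem 1.** *Let the moduli $|g_a|$ be arbitrary, and let the phases be independent and uniform. For compact $K\subset\mathbb C$, put*

$$
\mathcal E=\mathbb E\int_K\Big|\ln|\det(H-E)|-F(E)\Big|\,d^2E. \tag{5}
$$

*Then the bounds in Table I hold. The constant $C$ depends only on $K$ and on the hoppings or their law.*

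| Case | Hoppings | Bond positions | Bound |
|---|---|---|---|
| 1 | fixed, $r=s=1$ | arbitrary | $\mathcal E\le C(m+1)$ |
| 2 | generic, any $r,s$ | arbitrary | $\mathcal E\le C(m+1)$ |
| 3 | fixed, any $r,s$ | separation $\delta\to\infty$ | $\mathcal E=o(L)$ |

*Table I.* In Case 2 the vector $(t_w)\in\mathbb C^{d+1}$ is drawn once for the whole chain, independently of the phases. Its density is bounded and has compact support in $\{t_{-r}t_s\ne0\}$. In Case 3, $\delta$ is the least distance among the $2m$ endpoints and the two ends of the chain.

The proof is in Appendix B. For smooth $f$ supported in $K$, the eigenvalues $E_n$ therefore satisfy

$$
\mathbb E\Big|\sum_nf(E_n)-\frac1{2\pi}\int F\,\nabla^2f\,d^2E\Big|\le\frac{\|\nabla^2f\|_\infty}{2\pi}\,\mathcal E. \tag{6}
$$

We concentrate on OBC because the ring is rigid. Under PBC, $H_0$ is normal. Every $k\times k$ minor of its resolvent is then at most $\Delta^{-k}$ in modulus, where $\Delta$ is the distance from $E$ to the Bloch curve. Hence

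$$
\ln\left|\frac{\det(H-E)}{\det(H_0-E)}\right|\le\sum_a\ln(1+|g_a|/\Delta).
$$

The phase average of the left side is nonnegative by Jensen's formula, and $\ln\Delta$ is locally integrable. So $o(L)$ bounded bonds with random phases leave the PBC density of states unchanged.

## III. Tentacle spectra

### A. Shortest-path law for the Hatano-Nelson chain

As in Ref. [4], write $E=\lambda_1+\lambda_2$, with $\lambda_1\lambda_2=\alpha^2$ and $\varrho=|\lambda_2|\ge\alpha$. Then

$$
\phi_{-1}=0,\qquad\phi_0=\ln\varrho,\qquad\phi_1=2\ln\alpha. \tag{7}
$$

For one bond with $p<q$, the two terms in Eq. (4) cross at $\varrho^{\,q-p+1}=|g|$. This is the ellipse of $q-p+1$ tentacle states found in Ref. [4].

For many bonds, form a directed graph on $\{0,1,\dots,L\}$. It has arcs $n\to n-1$ of length one and arcs $q_a\to p_a-1$ of length zero. Let $D$ be the distance from $L$ to $0$. Let $\rho_{\rm O}$ and $\rho_{\rm P}$ be the laws of $2\alpha\cos k$ and $e^{ik}+\alpha^2e^{-ik}$ for uniform $k$.

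**Theorem 2.** *For the open HN chain with any bonds, independent uniform phases, and smooth compactly supported $f$,*

$$
\mathbb E\Big|\sum_nf(E_n)-D\!\int\! f\,d\rho_{\rm O}-(L-D)\!\int\! f\,d\rho_{\rm P}\Big|\le C_{f,\alpha}\Big(1+m+\sum_a\big|\ln|g_a|\big|\Big). \tag{8}
$$

*Proof.* Replacing every $|g_a|$ by one changes $F$ by at most $\sum_a|\ln|g_a||$. We show that after this replacement

$$
F=D\ln\varrho+(L-D)\max(\ln\varrho,0). \tag{9}
$$

For $\varrho\ge1$, all weights are at most $\ln\varrho$, so $S=\varnothing$ is optimal.

Let $\varrho<1$. A finite term of Eq. (4) matches each column $j$ with a row $i$, through either a bond or a pair $(i_k,j_k)$. Draw the arc $j\to i-1$ for each match. Each of $1,\dots,L$ has one outgoing arc, and each of $0,\dots,L-1$ has one incoming arc. The arcs therefore contain a path from $L$ to $0$.

Pairs with $j_k-i_k=-1,0,1$ give downward steps of length $0,1,2$, and the total of these lengths is at least $D$. By Eq. (7), each pair has weight at most its length times $\ln\varrho$. Thus $F\le D\ln\varrho$.

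Conversely, take a simple shortest path and add a loop at each unvisited vertex. This gives a matching of weight $D\ln\varrho$, which proves Eq. (9). By Jensen's formula, $\rho_{\rm O}$ and $\rho_{\rm P}$ have potentials $\ln\varrho$ and $\max(\ln\varrho,0)$. Equation (6) completes the proof. ∎

For $o(L)$ bonds of fixed strength, the density of states is thus a mixture of the two clean densities, with weight $D/L$ on the segment. Two consequences follow.

First, bonds cooperate. Bonds $q\to p$ placed at $0.99L\to0.40L$ and $0.60L\to0.01L$ give $D/L\to0.41$. A bond $0.39L\to0.61L$ has no extensive effect alone, but adding it to those two gives $D/L\to0.04$.

Second, take independent uniform endpoints and let $m\to\infty$, however slowly, with $m=o(L)$. Then $D\le\min_a(L-q_a+p_a-1)=o(L)$ in probability. The open chain acquires the full Bloch density of states.

Some condition on the phases is necessary. Take macroscopically separated bulk sites $p_1<p_2<q_1<q_2$, with equal ranges $\ell$ and $g_2=-g_1$. Expanding the determinant in cycles gives

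$$
\det(E-H)=U_L-\sum_{a=1}^2g_aU_{p_a-1}U_{L-q_a},\qquad U_n=\frac{\lambda_2^{n+1}-\lambda_1^{n+1}}{\lambda_2-\lambda_1}.
$$

The leading impurity terms cancel, so $\det(E-H)/U_L=1+O(\varrho^{-\ell}(\alpha/\varrho)^{cL})$ near $\varrho=1$, for some $c>0$. No eigenvalue approaches the ellipse, although $L-D>\ell$.

### B. Limiting spectrum for macroscopic bonds

For finitely many bonds, the phase average can be replaced by a condition on the geometry. Fix $m$, the hoppings and the couplings. Let $p_a/L\to x_a$ and $q_a/L\to y_a$, where these are $2m$ distinct points of $(0,1)$. With $\theta$ the step function, put

$$
w_S(x)=\sum_{a\in S}\big[\theta(x-y_a)-\theta(x-x_a)\big],\qquad\Phi_S(E)=\int_0^1\phi_{w_S(x)}(E)\,dx, \tag{10}
$$

and $\Phi=\max_S\Phi_S$.

Call the geometry *nonresonant* if no two finite $\Phi_S$ agree on an open set. By Appendix C, it suffices that the gaps $\ell_1,\dots,\ell_{2m-1}$ between consecutive endpoints obey no integer relation

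$$
\sum_\sigma n_\sigma\ell_\sigma=0,\qquad0<\max_\sigma|n_\sigma|\le rs. \tag{11}
$$

This excludes only finitely many hyperplanes.

**Theorem 3.** *For a nonresonant geometry and all nonzero couplings, the density of states converges weakly to $\rho=\nabla^2\Phi/2\pi$. The spectrum converges in Hausdorff distance to $\Sigma=\operatorname{supp}\rho$. An energy $E$ lies in $\Sigma$ exactly when one of the following holds:*

1. *Two different sets $S$ maximize $\Phi_S(E)$.*
2. *The maximizer $S$ is unique, and $E\in\Gamma_w$ for a value $w$ taken by $w_S$.*

*Proof.* By Appendix C, each finite $\phi_w$ is continuous and subharmonic, and is harmonic exactly off $\Gamma_w$. If neither condition holds at $E$, then $\Phi$ equals one harmonic $\Phi_S$ near $E$.

Conversely, suppose that $\Phi$ is harmonic near $E$, and let $S$ be a maximizer at $E$. The subharmonic function $\Phi_S-\Phi\le0$ vanishes at $E$, so it vanishes nearby. By nonresonance, $S$ is unique. Since $\Phi_S$ is harmonic, so is each of its subharmonic summands. This proves the description of $\Sigma$, which also shows that $\Sigma$ has zero area.

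Now let $E_L\to E\notin\Sigma$. For large $L$, the displacements $j_k-i_k$ run through the same values as $w_S$, with the same limiting proportions. By Lemma 1 of Appendix A, the term of each set $S$ in the expansion (A1) has modulus at most $e^{L\Phi_S(E)+o(L)}$. By Lemma 2, the term of the maximizer attains this size. Hence

$$
L^{-1}\ln|\det(H-E_L)|\to\Phi(E). \tag{12}
$$

In particular, eigenvalues cannot accumulate outside $\Sigma$.

The spectra are uniformly bounded, so the potentials $L^{-1}\ln|\det(H-E)|$ are bounded in $L^2_{\rm loc}$. They converge almost everywhere by Eq. (12), and therefore in $L^1_{\rm loc}$. Taking Laplacians gives the density of states. It follows that every point of $\Sigma$ is a limit of eigenvalues. ∎

Thus the limit has no outliers and does not depend on the $g_a$.

## IV. Eigenstates induced by long-range impurities

### A. Profiles in the thermodynamic limit

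We keep the setting of Theorem 3 and fix a bond $b$. For a point $x\in(0,1)$ that is not an endpoint, define

$$
u(x)=\max_{S\ni b}\ \Phi_S(E)\big|_{y_b\to x}, \tag{13}
$$

where $y_b$ is replaced by $x$ in Eq. (10). This maximum is finite, since $S=\{b\}$ is allowed. The function $u$ is piecewise linear, with slopes among the $\mu_j(E)$. Call $x$ *regular* if the maximizer in Eq. (13) is unique.

**Theorem 4.** *(i) Let eigenvalues $E_L$ tend to $E\notin\Gamma$. Let $n/L\to x$ and $n'/L\to x'$, with $x,x'$ regular. For large $L$ the right eigenvector $\psi$ is unique up to scale, and*

$$
L^{-1}\ln|\psi_n/\psi_{n'}|\to u(x)-u(x'). \tag{14}
$$

*(ii) Suppose that the endpoints other than $y_b$ have rationally independent gaps. Consider the arcs, off $\Gamma$ and the Bloch curve, where a maximizer containing $b$ ties with one not containing $b$. For all but countably many $y_b$, and at almost every point of these arcs, only finitely many $x$ are irregular.*

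*Proof.* (i) Column $p_b$ of the adjugate of $H-E_L$ lies in the kernel. Up to sign, its $n$th entry is the minor with row $p_b$ and column $n$ deleted. Expand this minor in the other couplings, as in Eq. (A1). By Lemmas 1 and 2, one term dominates, and the modulus is $e^{Lu(x)+o(L)}$. The adjugate is therefore nonzero, so the kernel is one-dimensional and Eq. (14) follows.

(ii) The other endpoints cut $(0,1)$ into intervals $J$. For $S\ni b$ and $y_b\in J$, the function $\Phi_S$ is either identically $-\infty$ or affine in $y_b$. Its slope is some $\mu_j(E)$, which is nonzero off the Bloch curve.

In each $J$, choose $x_J$ so that the geometry with $y_b=x_J$ has rationally independent gaps. If infinitely many $x$ are irregular, two of the affine functions coincide on some $J$, and hence tie at $x_J$. By nonresonance, the energies off $\Gamma$ where this happens lie in a countable union $\mathcal B$ of analytic arcs and points. The set $\mathcal B$ does not depend on $y_b$.

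Fix $S\ni b$ and $S'\not\ni b$ with finite potentials. Off the Bloch curve, the sets $\{\Phi_S=\Phi_{S'}\}$ for different $y_b\in J$ are disjoint. Only countably many of them can meet $\mathcal B$ in positive length. ∎

### B. A tentacle fixed by geometry

Let $r\ge2$ and $x_1<x_2<y_1<y_2$, with nonresonant gaps $\ell_1,\ell_2,\ell_3$ and $\ell_1>\ell_3$. Write $[v]_+=\max(v,0)$. Comparing the four sets $S$ gives

$$
\Phi=\phi_0+(\ell_1+\ell_2)[\mu_r]_++[\ell_2\mu_{r-1}+\ell_3\mu_r]_+. \tag{15}
$$

By Theorem 3, the limiting spectrum contains the curve

$$
|z_{r-1}(E)|^{\ell_2}\,|z_r(E)|^{\ell_3}=1. \tag{16}
$$

A balance condition of this form occurs for rings of different materials [9]. Here it couples two roots of one homogeneous open chain.

The Bloch curve has winding number $-1$ exactly where $\mu_{r-1}<0<\mu_r$. For example, this holds near $E=0$ when $h=z^{-2}+3z^{-1}+z$. Every such energy satisfies Eq. (16) for one ratio $\ell_2/\ell_3$. Changing the overlap therefore sweeps the curve through the whole region.

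Take such an energy on the curve, with $E\notin\Gamma$, and choose $b=2$. The two candidates in Eq. (13) have the following slopes.

| $S$ | $(0,x_1)$ | $(x_1,x_2)$ | $(x_2,y_1)$ | $(y_1,1)$ |
|---|---|---|---|---|
| $\{1,2\}$ | $\mu_{r+1}$ | $\mu_r$ | $\mu_{r-1}$ | $\mu_r$ |
| $\{2\}$ | $\mu_{r+1}$ | $\mu_{r+1}$ | $\mu_r$ | $\mu_r$ |

The first candidate minus the second is nonincreasing, and equals $(\ell_1-\ell_3)\mu_r>0$ for $x>y_1$. So every $x$ is regular, and the first row is the profile.

The state rises to a local peak at $p_2$, decays across the overlap, and rises again. Its decay lengths $1/|\mu_j|$ stay finite although the ranges are of order $L$. For the single bond of Refs. [4,6], the localization length is instead proportional to the range.

## V. Summary

We have reduced the density of states of a chain with subextensively many long-range bonds to an assignment problem. For the HN chain, one graph distance counts the surviving non-Bloch eigenvalues. With longer-range hopping, overlapping bonds create spectral curves controlled by geometry, whose eigenstates have explicit piecewise exponential profiles.

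The results concern a single band. Theorems 1 and 2 do not resolve $O(m)$ individual eigenvalues, for which the fixed-range equations of Refs. [4,5] remain the appropriate tool. Resonant geometries with tuned phases can behave differently, as Sec. III A shows.

## Appendix A: Minors of the clean chain

Multilinearity gives

$$
\det(H-E)=\sum_S\pm M_S\prod_{a\in S}g_a. \tag{A1}
$$

Here $S$ runs over the sets in Eq. (4), and $M_S$ is the corresponding minor of $H_0-E$. Such minors are skew Schur polynomials in the roots [11]. This fact and bidiagonal factorization have been used to estimate noisy Toeplitz determinants [12]. We derive the representation directly, because we need bounds that are uniform in the deleted positions.

Delete any $N$ rows and $N$ columns, and call the minor $M$. Put $\nu_k=r+j_k-i_k$. Put $\omega_j=z_j/z_{j+1}$ for $0<j<d$, and $\omega_0=\omega_d=0$.

**Lemma 1.** *The minor vanishes unless $0\le\nu_k\le d$ for all $k$. When these inequalities hold,*

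$$
|M|=|Z(\omega_1,\dots,\omega_{d-1})|\,\exp\sum_k\phi_{j_k-i_k}, \tag{A2}
$$

*where $Z$ is a polynomial independent of $E$ and the hopping amplitudes, and $Z(0)=1$. Always $|Z|\le2^{dL}$ and $|Z|\le(L+1)^{2^d(2N+1)}$. If $|\omega_{\nu_k}|\le\eta<1$ for all $k$, then*

$$
|Z|\le(1-\eta)^{-2^d(2N+1)}. \tag{A3}
$$

*Proof.* On $\mathbb Z$, let $V$ be the shift with $V_{n,n+1}=1$. Then $H_0-E$ is a submatrix of $t_sV^{-r}\prod_{\tau=1}^d(V-z_\tau)$. Every minor of $V-z_\tau$ is the product of its own diagonal entries. The Cauchy-Binet formula therefore writes $M$ as a sum over nonintersecting walkers.

Walker $k$ starts at $i_k-r$, ends at $j_k$, and carries a factor $t_s$. At time $\tau$ it either moves one site to the right, with weight $1$, or waits, with weight $-z_\tau$. Let $A_k\subset\{1,\dots,d\}$ be its set of moving times. The constraints are $|A_k|=\nu_k$ and

$$
i_k+|A_k\cap[1,\tau]|<i_{k+1}+|A_{k+1}\cap[1,\tau]|\quad\text{for all }\tau. \tag{A4}
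$$

Call a walker *ground* if $A_k=\{1,\dots,\nu_k\}$, and *excited* otherwise. The all-ground configuration is allowed, because $\min(i_k-r+\tau,j_k)$ increases strictly with $k$. The modulus of its weight is the exponential in Eq. (A2).

Relative to ground, a walker with moving times $\tau_1<\dots<\tau_\nu$ has weight $\prod_lz_l/z_{\tau_l}$. This is a monomial in the $\omega_j$, and it is divisible by $\omega_\nu$ if the walker is excited. Summing the relative weights gives $Z$, with $Z(0)=1$. There are at most $2^{dL}$ configurations, each of relative weight at most one in modulus.

Split the walkers into maximal *runs* along which both $i_k$ and $j_k$ are consecutive. There are at most $2N+1$ runs. Inside a run, Eq. (A4) says that each $|A_k\cap[1,\tau]|$ is nondecreasing in $k$. Thus a ground walker is followed only by ground walkers. Moreover, the run is determined by the multiplicities of its excited sets, of which there are fewer than $2^d$.

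The absolute weights of one run therefore sum to at most $(L+1)^{2^d}$, and to at most $(1-\eta)^{-2^d}$ under the last hypothesis. Dropping the constraints between runs proves the remaining bounds. ∎

**Lemma 2.** *For each $\eta<1$ there are $\delta_0,c>0$, depending only on $\eta$ and $d$, with the following property. Suppose that the $2N$ deleted positions and the two ends are at mutual distance at least $\delta_0$. If $0\le\nu_k\le d$ and $|\omega_{\nu_k}|\le\eta$ for all $k$, then $|Z|\ge c^{2N+1}$.*

*Proof.* Since $|j_k-i_k|\le d$, for large $\delta_0$ consecutive runs are separated by exactly one deleted row or one deleted column. Each run has at least $R=\delta_0-3d$ walkers.

In a run of any length, the configurations with at least $R$ excited walkers have total absolute weight at most

$$
\epsilon=\eta^{R/2}(1-\sqrt\eta)^{-2^d}.
$$

This covers all configurations whose last walker is excited.

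Consider the total weight of a run whose last walker is ground, given that the preceding walker, if any, is ground. It differs by at most $\epsilon$ from the corresponding sum $\kappa$ for an infinite run. We compute $\kappa$ in three cases.

*Case 1: the first run.* Its configurations are those of a clean open chain. For simple roots, Widom's formula [3] for a chain of $n$ sites reads

$$
\det(H_0-E)=\sum_{|A|=r}\Big(t_s\prod_{j\notin A}(-z_j)\Big)^n\prod_{i\in A,\,j\notin A}(1-z_i/z_j)^{-1}.
$$

The term $A=\{1,\dots,r\}$ dominates, so $\kappa=\prod_{i\le r<j}(1-z_i/z_j)^{-1}$. This extends to multiple roots by continuity.

*Case 2: after a deleted row.* Let the preceding walker have the set $\{1,\dots,\nu\}$. Equation (A4) allows exactly the sets $\{1,\dots,\nu\}\setminus\{i\}$, with $i\le\nu$ nondecreasing along the run. Their relative weights are $z_i/z_\nu$. Hence $\kappa=\prod_{i<\nu}(1-z_i/z_\nu)^{-1}$.

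*Case 3: after a deleted column.* The allowed sets are $\{1,\dots,\nu\}\cup\{j\}$, with $j>\nu$ nonincreasing along the run. Their relative weights are $z_{\nu+1}/z_j$. Hence $\kappa=\prod_{j>\nu+1}(1-z_{\nu+1}/z_j)^{-1}$.

In every case $|\kappa|\ge2^{-d^2}$. Put $4c=2^{-d^2}$ and $C_0=(1-\eta)^{-2^d}$.

Let $v_l(A)$ be the total weight of the first $l$ runs when the last walker has the set $A$. Let $a_l$ be $|v_l|$ at the ground set, and let $b_l$ be the sum of $|v_l|$ over excited sets. With $a_0=1$ and $b_0=0$, the estimates above give

$$
a_{l+1}\ge(4c-\epsilon)a_l-C_0b_l,\qquad b_{l+1}\le\epsilon(a_l+b_l).
$$

Choose $\delta_0$ so that $\epsilon\le c^2/C_0$. Induction gives $b_l\le(c/C_0)a_l$ and $a_{l+1}\ge2ca_l$. After the last run, $|Z|\ge a_l-b_l\ge\frac12(2c)^l\ge c^{2N+1}$. ∎

## Appendix B: Proof of Theorem 1

Put $X=\ln|\det(H-E)|-F(E)$ and $\eta=\max_j|\omega_j|$. Equations (A1)–(A3) give, for all phases,

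$$
X\le(m+1)B,\qquad B=\ln2-2^{d+1}\ln(1-\eta). \tag{B1}
$$

The average of $\ln|a+be^{i\vartheta}|$ over $\vartheta$ is $\ln\max(|a|,|b|)$. Apply this to one coupling at a time. It shows that the phase average of $\ln|\det(H-E)|$ is at least the logarithm of the modulus of any one term of Eq. (A1).

Choose a maximizer $S$ in Eq. (4), breaking ties by a fixed ordering. Denote phase averages by $\langle\cdot\rangle$. Since $|X|=2[X]_+-X$,

$$
\langle X\rangle\ge\ln|Z_S|,\qquad\langle|X|\rangle\le2(m+1)B-\ln|Z_S|. \tag{B2}
$$

For given bonds, $S$ and $B$ depend only on $|t_s|$ and the moduli of the roots. Also, $Z_S(0)=1$, so subharmonicity in each variable gives

$$
\text{the average of }\ln|Z_S|\text{ over the arguments of }\omega_1,\dots,\omega_{d-1}\text{ is nonnegative.} \tag{B3}
$$

*Case 1.* Write $E=t_0+\sqrt{t_{-1}t_1}\,(\zeta+\zeta^{-1})$ with $|\zeta|\le1$. Then $\omega_1=\zeta^2$, and the moduli of the roots depend only on $|\zeta|$. The set $K$ is covered by the image of an annulus $\zeta_0\le|\zeta|\le1$, on which the Jacobian is bounded.

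Thus $\mathcal E$ is at most a constant times the integral of $\langle|X|\rangle$ over this annulus. By Eqs. (B2) and (B3), that integral is at most $2(m+1)\int B\,d^2\zeta$. The logarithmic singularity of $B$ is integrable.

*Case 2.* Fix $E\in K$. The hoppings are polynomials in $t_s,z_1,\dots,z_d$ and $E$, and the variables $t_s,z_j$ lie in a fixed annulus. Their joint density is therefore bounded, uniformly in $E\in K$.

So $\mathbb E|X|$ is at most a constant times the Lebesgue integral of $\langle|X|\rangle$ over a product of annuli, restricted to $|z_1|<\dots<|z_d|$. This domain is invariant under rotation of each $z_j$. Equations (B2) and (B3) bound the integral by $2(m+1)\int B$, and $\int B$ is finite. Integrating over $K$ proves the claim.

*Case 3.* Here $m\le L/\delta=o(L)$. For $E\notin\Gamma$, Eqs. (B1) and (B2) and Lemma 2 give $\langle X\rangle/L\to0$ and $\langle[X]_+\rangle/L\to0$. The set $\Gamma$ has zero area by Appendix C. It remains to prove uniform integrability on $K$.

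Lemma 1 gives $X/L\le(d+1)\ln2$ everywhere, which settles the positive part. Next, the functions

$$
L^{-1}\big[\langle\ln|\det(H-E)|\rangle-F(0)\big]
$$

are subharmonic. They differ from $\langle X\rangle/L$ by at most $\max_{-r\le w\le s}|\phi_w(E)-\phi_w(0)|$. Hence they are locally uniformly bounded above, and they stay bounded at any fixed point outside $\Gamma$. Such a sequence is relatively compact in $L^1_{\rm loc}$ [13]. Thus $\langle X\rangle/L$ is uniformly integrable, and $\mathcal E/L\to0$. ∎

## Appendix C: Properties of the roots

*No persistent ties.* Suppose that two local branches of the roots have a constant ratio $\gamma$. Then $h(\gamma z)\equiv h(z)$, so $\gamma^w=1$ whenever $t_w\ne0$. The divisor assumption gives $\gamma=1$. This is impossible for distinct branches, because the roots are simple for all but finitely many $E$. It follows that $\Gamma$ has zero area.

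*Harmonicity.* We have $\phi_w=\max_{|A|=r+w}\ln|f_A|$, where $f_A=t_s\prod_{j\notin A}z_j$. This function is continuous and is subharmonic off the finitely many branch points, so it is subharmonic everywhere. Off $\Gamma_w$, the dominant product is holomorphic and nonzero, so $\phi_w$ is harmonic there.

Suppose that $\phi_w=\ln|f|$ near a point $E_0\in\Gamma_w$, with $f$ holomorphic and nonzero. All roots are holomorphic in the variable $(E-E_0)^{1/d!}$, and $|f_A/f|\le1$. Equality holds at $E_0$ for two sets $A$ that differ by exchanging one root. By the maximum principle, both quotients are constant. Two branches then have a constant ratio, a contradiction.

*Nonresonance.* Let $S\ne S'$ have finite potentials. On a small disc off $\Gamma$,

$$
\Phi_S-\Phi_{S'}=\sum_\sigma\pm\ell_\sigma\sum_{j\in I_\sigma}\ln|z_j|
$$

for some sets $I_\sigma\subset\{1,\dots,d\}$. The gap just after the leftmost endpoint of a bond in $S\triangle S'$ has $|I_\sigma|=1$.

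Suppose that this expression vanishes identically. Continue the branches along a path to infinity that avoids the branch points. There, $s$ roots have $\ln|z|\sim s^{-1}\ln|E|$, and $r$ roots have $\ln|z|\sim-r^{-1}\ln|E|$. Multiplying by $rs/\ln|E|$ and taking the limit gives a relation of the form (11), with one coefficient equal to $\pm r$ or $\pm s$.
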